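\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hyp}{Hypothesis $\mathbf H_r$}
\numberwithin{equation}{section}
\DeclareMathOperator{\rad}{rad}
\newcommand\Nm{\mathrm N}
\newcommand\fp{\mathfrak p}
\newcommand\fa{\mathfrak a}

\title{The distribution of perfect powers among totients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_r(x)$ denote the number of $n\le x$ for which $n^r$ is a value of Euler's function. Pollack and Pomerance showed that $V_2(x)\le x/(\log x)^{0.0063}$ for large $x$, and argued heuristically that the true exponent is at most $0.1886\ldots$. We prove the upper bound with this conjectural exponent, up to $o(1)$. We also prove corresponding bounds for $r=3$ and $r=4$, so that almost all cubes and almost all fourth powers are nontotients. Under a uniform version of the Bateman--Horn conjecture, all three exponents are best possible, and no power of $\log x$ can be saved when $r\ge5$. Unconditionally, we show that the exponent for squares cannot exceed $0.2074$.
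\end{abstract}

\maketitle

\section{Introduction}

Since Pillai's paper \cite{Pillai} it has been known that almost no integers are \emph{totients}, that is, values of Euler's function $\varphi$. For a positive integer $r$, put
\[V_r(x)\coloneqq\#\{n\le x: n^r\text{ is a totient}\}.\]
Erd\H os \cite{Erdos} proved that $V_1(x)=x/(\log x)^{1+o(1)}$, and Ford \cite{Ford} found the order of magnitude of $V_1(x)$.

The corresponding problem for squares was studied by Pollack and Pomerance \cite{PP}, who showed that
\begin{equation}\label{eq:PP}
\frac{x}{(\log x\log_2x)^2}\ll V_2(x)\ll\frac{x}{(\log x)^{0.0063}},
\end{equation}
where $\log_2x=\log\log x$. They also gave a heuristic argument, based on values of $\varphi$ at products of three primes, which suggests that
\begin{equation}\label{eq:heur}
V_2(x)\ge \frac{x}{(\log x)^{Q(3/\log 6)+o(1)}},\qquad Q(\lambda)\coloneqq\lambda\log\lambda-\lambda+1.
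\end{equation}
Here $Q(3/\log6)=0.1886\ldots$, about thirty times the exponent on the right of \eqref{eq:PP}.

Less is known about higher powers. Banks and Luca \cite{BL} obtained $V_r(x)\gg x/(\log x)^{2r}$, and products of shifted primes that are perfect powers were studied further in \cite{Freiberg,FP}. We know of no earlier proof that $V_r(x)=o(x)$ for $r=3$ or $r=4$. Lebowitz-Lockard \cite{LL} showed that almost all values of an irreducible quadratic polynomial are nontotients, and asked what bounds hold for reducible polynomials.

\section{Results}

For $r\ge2$ define
\[\kappa\coloneqq\binom{r+2}{2},\qquad \lambda\coloneqq\max\Big\{1,\frac{3}{\log\kappa}\Big\},\qquad \eta_r\coloneqq Q(\lambda).\]
Thus
\[\eta_2=0.18864\ldots,\qquad\eta_3=0.04183\ldots,\qquad\eta_4=0.00561\ldots,\]
while $\eta_r=0$ for $r\ge5$, because $21>e^3$. Our main result is the upper bound matching \eqref{eq:heur}, together with its analogues for cubes and fourth powers.

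\begin{theorem}\label{thm:upper}
Fix $r\in\{2,3,4\}$. As $x\to\infty$,
\[V_r(x)\le\frac{x}{(\log x)^{\eta_r+o(1)}}.\]
In particular, almost all cubes and almost all fourth powers are nontotients.
\end{theorem}

The heuristic of \cite{PP} explains these constants. If $n$ is squarefree with $\lambda\log_2x$ prime factors, then $n^r$ has $(\log x)^{\lambda\log\kappa}$ factorizations into three parts. Each should consist of three shifted primes with probability about $(\log x)^{-3}$. For an upper bound, one must show that no other number of primes, of whatever sizes, does better. We reduce this to a single inequality between binomial coefficients, applied separately at each prime that might divide $n$.

To show that Theorem \ref{thm:upper} is sharp we need a supply of primes. Write $\rho_{a,v}(\ell)$ for the number of roots of $aT^v+1$ modulo a prime $\ell$.

\begin{hyp}
There is a $\delta>0$ such that the following holds for all large $X$. If $a\le X^\delta$ is a positive multiple of $(r+1)!$ and $aT^r+1$ is irreducible, then
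\[\#\{X/2<q\le X: q\text{ and }aq^r+1\text{ are prime}\}\ge\frac{\delta X}{\log X}\prod_{\ell\le X}\Big(1-\frac{\rho_{a,r}(\ell)}{\ell}\Big).\]
\end{hyp}

The right side has the order of magnitude predicted by Bateman and Horn \cite{BH}. The hypothesis, which is unproved, asks for that order with some uniformity in $a$.

\begin{theorem}\label{thm:cond}
Fix $r\ge2$ and assume Hypothesis $\mathbf H_r$. As $x\to\infty$,
\[V_r(x)=\frac{x}{(\log x)^{\eta_r+o(1)}}.\]
\end{theorem}

Conditionally, then, Theorem \ref{thm:upper} covers every $r\ge2$ for which a power of $\log x$ can be saved. For squares we can come close to the exponent $\eta_2$ with no hypothesis, on logarithmic average.

\begin{theorem}\label{thm:lower}
For all sufficiently large $x$,
\[(\log x)^{0.7926}\le\sum_{\substack{n\le x\\ n^2\text{ a totient}}}\frac1n\le(\log x)^{0.8114}.\]
In particular, $V_2(x)\ll x/(\log x)^{c}$ is false for every $c>0.2074$.
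\end{theorem}

By comparison, the lower bound in \eqref{eq:PP} does not show that this sum diverges. The best possible exponent in an upper bound for $V_2(x)$ now lies between $0.1886$ and $0.2074$. We do not close this gap unconditionally.

Both lower bounds follow the plan used by Ford, Luca and Pomerance \cite{FLP} for the range of Carmichael's function: fix the number of prime factors of $n$, and compare two moments of the number of representations. Theorem \ref{thm:lower} also extends to four primes a Cauchy--Schwarz argument that Freiberg and Pomerance \cite{FP} used for two.

\subsection*{Notation and conventions}
The letters $p$, $q$ and $\ell$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$, and $\rad(n)$ for the product of the primes dividing $n$. We call $n$ \textsf{$z$-rough} if $P^-(n)>z$. The $k$-fold divisor function is $\tau_k$, and $\tau=\tau_2$.

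We fix $r\ge2$ and a small $\epsilon>0$, take $x$ large in terms of both, and set
\[L\coloneqq\log_2x,\qquad y\coloneqq\exp((\log x)^\epsilon).\]
Implied constants may depend on $r$ and $\epsilon$. We write $A\lesssim B$ if $A\ll B(\log x)^{C\epsilon}$ for some $C$ depending only on $r$, and $A\approx B$ if $A\lesssim B\lesssim A$. Bounded powers of $L$ and of $\log y$ are thus $\approx1$.

\section{Technical Preparation}

We will sieve values of polynomials $aT^v+1$ in which $a$ may be very large. The numbers $\rho_{a,v}(\ell)$ are governed by characters of cyclotomic fields, so we first recall two classical estimates, in weak forms.

\begin{theorem}[Landau \cite{Landau} for (a); Mitsui \cite{Mitsui} and Goldstein \cite{Goldstein} for (b)]\label{thm:chars}
Fix a number field $K$ of degree at most $r$, and fix $B>0$. Let $\chi$ be a nonprincipal ray class character of $K$, to a modulus whose finite part has norm $f$. For $t\ge2$:
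\begin{enumerate}
\item[(a)] $\sum_{\Nm\fa\le t}\chi(\fa)\ll f\,t^{1-1/r}$;
\item[(b)] if $f\le(\log t)^B$, then $\sum_{\Nm\fp\le t}\chi(\fp)\ll t/(\log t)^2$.
\end{enumerate}
\end{theorem}

Let $f_\chi$ be the norm of the conductor of $\chi$. Call a primitive nonprincipal $\chi$ with $f_\chi\le x^{r^2+1}$ \textsf{bad} if
\[\Big|\sum_{y<\Nm\fp\le z}\frac{\chi(\fp)}{\Nm\fp}\Big|>1\qquad\text{for some }z\le x.\]
Bad characters are rare. Results of this kind go back to Elliott \cite{Elliott}, and a version for quadratic characters is used in \cite{PP}.

\begin{lemma}\label{lem:bad}
For each fixed $K$ of degree at most $r$, we have $\sum_{\chi\text{ bad}}f_\chi^{-1/r}\ll(\log x)^{-2}$.
\end{lemma}

\begin{proof}
Let $2\le C\le x^{r^2+1}$. There are $O(C^2)$ primitive characters with $f_\chi\le C$. If $\chi\ne\psi$ are two of them, then $\chi\overline\psi$ is nonprincipal, to a modulus of norm at most $C^2$. We combine Theorem \ref{thm:chars}(a) with Bombieri's inequality
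\[\sum_i|\langle\xi,\phi_i\rangle|^2\le\|\xi\|^2\max_i\sum_j|\langle\phi_i,\phi_j\rangle|.\]
For $t\ge C^{4r}$ and arbitrary complex $b_\fa$, this gives
\begin{equation}\label{eq:LS}
\sum_{f_\chi\le C}\Big|\sum_{\Nm\fa\le t}b_\fa\chi(\fa)\Big|^2\ll(t+C^4t^{1-1/r})\sum|b_\fa|^2\ll t\sum|b_\fa|^2.
\end{equation}

Put $S_\chi(w)\coloneqq\sum_{w<\Nm\fp\le2w}\chi(\fp)/\Nm\fp$. An incomplete dyadic block above $y$ contributes $O(1/\log y)$. So a bad $\chi$ has $|S_\chi(w)|>1/(4\log x)$ for one of the at most $2\log x$ numbers $w=2^iy\le x$, $i\ge0$.

Let $k\coloneqq\lceil4r\log C/\log y\rceil$. Expand $S_\chi(w)^k$ as $\sum b_\fa\chi(\fa)$, with $\Nm\fa\le(2w)^k$. Then
\[\sum|b_\fa|^2\le k!\Big(\sum_{w<\Nm\fp\le2w}\Nm\fp^{-2}\Big)^k\le k!\,w^{-k},\]
and \eqref{eq:LS} gives $\sum_{f_\chi\le C}|S_\chi(w)|^{2k}\ll2^kk!$. Since $k=o(\log x)$, the number of bad $\chi$ with $f_\chi\le C$ is
\[\ll(\log x)(32k\log^2x)^k\le(\log x)^{3k+1}\le(\log x)^4C^{1/(2r)}.\]
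By Theorem \ref{thm:chars}(b) and partial summation, no $\chi$ with $f_\chi\le(\log x)^{12r}$ is bad. Summing over dyadic ranges of $f_\chi$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:roots}
There is a set $\mathcal B$ of squarefree integers coprime to $(r+1)!$, with $\sum_{b\in\mathcal B}1/b\ll(\log x)^{-2}$, that has the following property. Call a positive integer \textsf{good} if no element of $\mathcal B$ divides it. If $a\le x^r$ is good, $1\le v\le r$ and $y\le z\le x$, then
\begin{equation}\label{eq:roots}
\sum_{y<\ell\le z}\frac{\rho_{a,v}(\ell)}{\ell}\ge\log\frac{\log z}{\log y}-O(1).
\end{equation}
If in addition some prime exceeding $r$ divides $a$ exactly once, then the sum equals $\log(\log z/\log y)+O(1)$. When $v=1$, it is not necessary that $a$ be good.
\end{lemma}

\begin{proof}
For $\ell\nmid av$, the number $\rho_{a,v}(\ell)$ is the number of $v$th roots of $-a$ modulo $\ell$. This is the sum of $\psi(-a)$ over the characters $\psi$ modulo $\ell$ with $\psi^v=1$. The characters of exact order $d$ are the $d$th power residue symbols attached to the primes of $\mathbb Q(\zeta_d)$ of norm $\ell$. Hence
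\begin{equation}\label{eq:kummer}
\rho_{a,v}(\ell)=1+\sum_{\substack{d\mid v\\ d>1}}\ \sum_{\substack{\fp\text{ of }\mathbb Q(\zeta_d)\\ \Nm\fp=\ell}}\Big(\frac{-a}{\fp}\Big)_d.
\end{equation}

By class field theory, the symbol agrees for $\fp\nmid ad$ with a primitive ray class character $\chi$ of $\mathbb Q(\zeta_d)$. This character is unramified at primes not dividing $ad$, and at most tamely ramified at primes not dividing $d$. At primes dividing $d$, its conductor has bounded exponent. So if $b(\chi)$ denotes the product of the rational primes exceeding $r+1$ that divide $f_\chi$, then $b(\chi)\mid a$ and $f_\chi\ll b(\chi)^r$. In particular $f_\chi\le x^{r^2+1}$. Let $\mathcal B$ be the set of values $b(\chi)$ for the bad $\chi$ arising in this way from some $a\le x^r$ and $d\le r$. Lemma \ref{lem:bad} bounds its reciprocal sum.

Now divide \eqref{eq:kummer} by $\ell$ and sum. The primes $\ell>y$ dividing $a$ contribute $O(1)$, as do the prime ideals of degree above one. If $a$ is good, each nonprincipal $\chi$ contributes $O(1)$, and a principal $\chi$ contributes a nonnegative amount. This proves \eqref{eq:roots}. If a prime exceeding $r$ exactly divides $a$, then every $\chi$ ramifies above it, so none is principal. For $v=1$, no characters occur.
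\end{proof}

The next lemma supplies all of our sieve upper bounds.

\begin{lemma}\label{lem:sieve}
Let $0\le t\le r+2$. For $1\le i\le t$, let $F_i(T)=a_iT^{v_i}+1$, where $1\le v_i\le r$, $1\le a_i\le x^r$, and $a_i$ is good whenever $v_i>1$. For $y\le z\le Z\le x$, let $\mathcal S$ be the set of $z$-rough $D\in(z,Z]$ for which $F_1(D),\dots,F_t(D)$ are distinct primes. Then
\[\#\mathcal S\ll\frac{Z}{\log z}\Big(\frac{\log y}{\log z}\Big)^t\qquad\text{and}\qquad\sum_{D\in\mathcal S}\frac1D\ll\frac{\log Z}{\log z}\Big(\frac{\log y}{\log z}\Big)^t.\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal S$ contains some $D$. Suppose two of the $F_i$ had a nonconstant common factor $G\in\mathbb Z[T]$. Its roots would lie in the closed unit disc, so $|G(D)|\ge D-1>1$. But $G(D)$ would divide two distinct primes. Hence the pairwise resultants of the $F_i$ are nonzero integers, of size $x^{O(1)}$.

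The elements of $\mathcal S$ avoid the class $0$ modulo every $\ell\le z$. Since $F_i(D)>z$, they also avoid the roots of each $F_i$. For all but $O(\log x)$ primes $\ell\in(y,z]$, this excludes $1+\sum_i\rho_{a_i,v_i}(\ell)$ distinct classes. Brun's sieve \cite[Theorem 2.2]{HR} therefore gives
\[\#\mathcal S\ll Z\exp\Big(-\sum_{\ell\le z}\frac1\ell-\sum_{i\le t}\sum_{y<\ell\le z}\frac{\rho_{a_i,v_i}(\ell)}{\ell}\Big).\]
The first bound follows from \eqref{eq:roots}, and the second by partial summation.
\end{proof}

Finally, let $\mathcal P$ be a set of primes exceeding $y$, with reciprocal sum $H\ge1$, and let $k\ll L$. The sum of $1/N$ over products $N$ of $k$ distinct primes from $\mathcal P$ lies between $(H-k/y)^k/k!$ and $H^k/k!$. Thus
\begin{equation}\label{eq:harm}
\sum_N\frac1N=(1+o(1))\frac{H^k}{k!}.
\end{equation}
This remains true if $O(L)$ primes are removed from $\mathcal P$.

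\section{Shifted primes with a large square factor}

For Theorem \ref{thm:lower} we need primes of the form $2cD+1$, where $c$ has a large square factor. Such moduli $c$ are too sparse for a direct appeal to the Bombieri--Vinogradov theorem. We use instead the mean value estimate behind that theorem \cite[Chapter 28]{Dav}:
\begin{equation}\label{eq:vaughan}
\sum_{f\le F}\frac{f}{\varphi(f)}\ \sideset{}{^*}\sum_{\chi\bmod f}\max_{u\le t}|\psi(u,\chi)|\ll(t+t^{5/6}F+t^{1/2}F^2)(\log tF)^4.
\end{equation}
The star restricts the sum to primitive Dirichlet characters.

\begin{lemma}\label{lem:BV}
Let $\exp((\log x)^{1/3})\le X\le x$, and define $z$ by $\log z=(\log X)/(\log x)^\epsilon$. Call a cubefree $c\le X^{1/100}$ \textsf{exceptional} for $X$ if
\[\sum_{\substack{X<D\le X^2,\ P^-(D)>z\\ 2cD+1\text{ prime}}}\frac1D<\frac1{\log X}.\]
Then $\sum_{c\text{ exceptional}}1/\rad(c)\ll(\log x)^{-4}$.
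\end{lemma}

\begin{proof}
Put
\[\Delta(m)\coloneqq\sup_{X\le t\le X^3}\frac1t\Big|\psi(t;m,1)-\frac{t}{\varphi(m)}\Big|,\qquad E(c)\coloneqq c\log X\sum_{d\le X^{1/10}}\Delta(2cd).\]
Partial summation gives
\[\sum_{\substack{X<D\le X^2\\ d\mid D}}\frac{\Lambda(2cD+1)}{D}=\frac{2c\log X}{\varphi(2cd)}+O\Big(c\,\Delta(2cd)\log X+\frac1X\Big).\]
This is a sieve problem with density $1/\ell$ at primes $\ell\mid2c$ and density $1/(\ell-1)$ at other primes. We apply the fundamental lemma \cite[Lemma 6.3]{IK} with level $X^{1/10}$. If $E(c)\le1$, it shows that the sum of $\Lambda(2cD+1)/D$ over $z$-rough $D\in(X,X^2]$ is
\[\gg\frac{\log X}{\log z}=(\log x)^\epsilon.\]
Proper prime powers contribute $O(cX^{-1/2}\log X)$, and $\Lambda(2cD+1)\le3\log X$. So such a $c$ is not exceptional. It therefore suffices to prove that
\begin{equation}\label{eq:Ec}
\sum_c\frac{E(c)}{\rad(c)}\ll(\log x)^{-4},
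\end{equation}
where $c$ runs over all cubefree integers up to $X^{1/100}$.

Let $\Delta^*(f)$ be the sum of $\sup_{X\le t\le X^3}|\psi(t,\chi)|/t$ over the primitive $\chi$ modulo $f$, with $\psi(t)-t$ in place of $\psi(t,\chi)$ when $f=1$. For $m\le X^{1/6}$, orthogonality gives
\[\varphi(m)\Delta(m)\le\sum_{f\mid m}\Delta^*(f)+O(X^{-1/2}).\]
We also have $c/\varphi(2cd)\ll(\log X)/d$.

Set $h=2\rad(c)d$. Then $2cd\mid h^2$, and each $h$ arises from at most $\tau(h)^2$ pairs $(c,d)$. If $f\mid h^2$, then $h$ is a multiple of the least $f'$ with $f\mid f'^2$, and $f'\ge\sqrt f$. Hence
\[\sum_{\substack{c,d\\ f\mid2cd}}\frac1{\rad(c)d}\ll\sum_{\substack{h\le X\\ f'\mid h}}\frac{\tau(h)^2}{h}\ll f^{-1/3}(\log X)^4.\]
The left side of \eqref{eq:Ec} is thus
\[\ll(\log X)^6\Big(X^{-1/2}+\sum_{f\le X^{1/6}}f^{-1/3}\Delta^*(f)\Big).\]
Applying \eqref{eq:vaughan} on dyadic ranges of $t$ gives $\sum_{f\le X^{1/6}}\Delta^*(f)\ll(\log X)^5$. The terms with $f>(\log x)^{45}$ therefore contribute $O((\log x)^{-4})$. The Siegel--Walfisz theorem handles the remaining terms, since $\log x\le(\log X)^3$.
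\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Let $r\in\{2,3,4\}$, and define $\theta\in(0,1)$ by $\kappa^\theta=\lambda$. Put
\[\kappa_j\coloneqq\frac{j(j+1)\cdots(j+r-1)}{r!}.\]
This is the number of ways to distribute the $r$th power of a prime among $j$ factors, and $\kappa_3=\kappa$.

\begin{lemma}\label{lem:concave}
For every integer $j\ge0$ we have $\kappa_j^\theta-\theta j\le1-\eta_r$. Moreover, there is a positive integer $J=J(r)$ with $\kappa_{J+1}^\theta-\theta J\le1-\eta_r$.
\end{lemma}

\begin{proof}
Let $G(j)\coloneqq\kappa_j^\theta-\theta j$. Since $3\theta=\lambda\log\lambda$, we have $G(3)=1-\eta_r$. To four decimal places,
\[\begin{array}{c|cccc}
r&\theta&G(2)&G(3)&G(4)\\ \hline
2&0.2877&0.7963&0.8114&0.7887\\
3&0.1149&0.9429&0.9582&0.9513\\
4&0.0378&0.9871&0.9944&0.9926
\end{array}\]
For real $j\ge0$, the function $\kappa_j^{1/r}$ is a multiple of a geometric mean of linear functions, so it is concave. As $r\theta<1$, the function $G$ is concave too. By the table, its maximum over the integers is at $j=3$. The second claim holds for any large $J$, because $\kappa_{J+1}^\theta\ll J^{r\theta}$.
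\end{proof}

We first discard the $n\le x$ that fail any of the following conditions:
\begin{enumerate}
\item[(i)] $n$ is good, so that every divisor of $n^r$ is good;
\item[(ii)] no prime $\ell>y$ has $\ell^2\mid n$;
\item[(iii)] no prime $p>y$ has $p(p-1)\mid n^r$;
\item[(iv)] $P^+(n)>x^{1/L}$.
\end{enumerate}
Conditions (i) and (ii) remove $O(x/\log^2x)$ integers. If (iii) fails for $p$, then $n$ is a multiple of $pd$, where $d$ is least with $p-1\mid d^r$. Since $d\ge(p-1)^{1/r}$, this removes $O(xy^{-1/r})$ integers. The number of $n\le x$ with $P^+(n)\le x^{1/u}$ is $O(xe^{-u/2})$ for $x^{1/u}\ge2$, by \cite[Theorem III.5.1]{Ten}. So (iv) removes $O(x/\sqrt{\log x})$ integers. All of these losses are acceptable.

Suppose that $n$ satisfies (i)--(iv) and that $n^r=\varphi(m)$. List the primes $p\mid m$ with $P^+(p-1)>y$ in nonincreasing order of $P^+(p-1)$. Keep the first $J$ of them, or all of them if there are fewer. Call these $p_1,\dots,p_k$, put $q_i\coloneqq P^+(p_i-1)$, and write
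\[n^r=u_0u_1\cdots u_k,\qquad u_i=p_i-1\quad(1\le i\le k).\]
By (iii), no prime exceeding $y$ divides $m$ twice. So if a prime $\ell>y$ divides $u_0$, then it divides $p-1$ for a listed prime $p$ that we did not keep. In that case $k=J$ and $\ell\le q_J$. It follows that $k\ge1$ and $q_1=P^+(n)$.

Let $Y_i$ be the number of the form $y^{2^h}$, with $h$ a positive integer, for which $Y_i^{1/2}<q_i\le Y_i$. There are $O(L^J)$ possibilities for $(k,Y_1,\dots,Y_k)$, so it suffices to count the $n$ belonging to one of them. For $y<\ell\le x$ define
\[j(\ell)\coloneqq\#\{i:Y_i\ge\ell\},\qquad w(\ell)\coloneqq\begin{cases}\kappa_{j(\ell)}&\text{if }j(\ell)<J,\\ \kappa_{J+1}&\text{if }j(\ell)=J.\end{cases}\]
A prime $\ell>y$ dividing $n$ can divide $u_i$, for $i\ge1$, only if $Y_i\ge\ell$. It can divide $u_0$ only if $j(\ell)=J$. By (ii), its vector of exponents in $(u_0,\dots,u_k)$ therefore has at most $w(\ell)$ possible values. Set
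\[W(n)\coloneqq\prod_{\ell\mid n,\ \ell>y}w(\ell),\qquad\Pi\coloneqq\prod_{i\le k}\log Y_i,\qquad U\coloneqq\frac{x}{\Pi^\theta\log x}\exp\Big(\sum_{y<\ell\le x}\frac{w(\ell)^\theta}{\ell}\Big).\]
Mertens' theorem gives $\log\Pi\ge\sum_{y<\ell\le x}j(\ell)/\ell-O(1)$. Hence, by Lemma \ref{lem:concave},
\begin{equation}\label{eq:U}
U\ll\frac{x}{\log x}\exp\Big(\sum_{y<\ell\le x}\frac{w(\ell)^\theta-\theta j(\ell)}{\ell}\Big)\ll\frac{x}{(\log x)^{\eta_r}}.
\end{equation}
Let $N_1$ count our integers $n$ with $W(n)\ge\Pi$, and let $N_2$ count those with $W(n)<\Pi$. We show that both are $\lesssim U$.

\medskip
\noindent\textit{Estimation of $N_1$}: The function $W^\theta$ is nonnegative, multiplicative and bounded on prime powers. Any such function $g$ satisfies
\[\sum_{n\le x}g(n)\ll\frac{x}{\log x}\exp\Big(\sum_{\ell\le x}\frac{g(\ell)}{\ell}\Big),\]
by \cite[Theorem 01]{HT}. Therefore $N_1\le\Pi^{-\theta}\sum_{n\le x}W(n)^\theta\ll U\log y$.

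\medskip
\noindent\textit{Estimation of $N_2$}: Let $P_1>\dots>P_s$ be the distinct primes among the $q_i$. Write
\[n=n_0n_1P_1\cdots P_s,\]
where $n_0$ is the largest divisor of $n$ with $P^+(n_0)\le y$. Every prime $\ell>y$ dividing $n$ has $w(\ell)\ge1$. Hence $1\le W(n_1)\le W(n)<\Pi$, and so
\begin{equation}\label{eq:tilt}
W(n_1)\le\Pi^{1-\theta}W(n_1)^\theta.
\end{equation}

Fix $n_0$ and $n_1$, and fix how $n_0^r$ and $n_1^r$ are distributed among $u_0,\dots,u_k$. There are at most $\tau_{J+1}(n_0^r)W(n_1)$ such distributions. Fix also $s$, which $q_i$ equal which $P_b$, and the exponent of each $P_b$ in each $u_i$. This involves $O(1)$ choices.

It remains to count the tuples $(P_1,\dots,P_s)$. If $q_i=P_b$, then
\[p_i=a_iP_b^{v_i}+1,\qquad1\le v_i\le r.\]
Here $a_i$ is determined by the fixed data and by $P_{b+1},\dots,P_s$, because $P_b$ is the largest prime factor of $p_i-1$. Since $a_i\mid n^r$, we need only consider tuples in which every $a_i$ is good and at most $x^r$. At most $r$ indices $i$ share a given $P_b$, and the primes $p_i$ are distinct.

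Given $P_2,\dots,P_s$, apply the first bound of Lemma \ref{lem:sieve} with $z=x^{1/L}$. As $Y_1\le x^2$, the number of possible $P_1$ is
\[\lesssim\frac{x}{n_0n_1P_2\cdots P_s\log x}\prod_{i:\,q_i=P_1}\frac1{\log Y_i}.\]
Next we sum over $P_2,\dots,P_s$, in that order. For $P_b=q_i$, we use the second bound of Lemma \ref{lem:sieve} with $z=Y_i^{1/2}$ and $Z=\min\{Y_i,x\}$. It shows that the sum of $1/P_b$ is $\lesssim\prod_{i:\,q_i=P_b}1/\log Y_i$, uniformly in $P_{b+1},\dots,P_s$. So the number of tuples is $\lesssim x/(n_0n_1\Pi\log x)$.

Summing over the fixed data and using \eqref{eq:tilt}, we obtain
\[N_2\lesssim\frac{x}{\Pi^\theta\log x}\sum_{P^+(n_0)\le y}\frac{\tau_{J+1}(n_0^r)}{n_0}\prod_{y<\ell\le x}\Big(1+\frac{w(\ell)^\theta}{\ell}\Big).\]
The sum over $n_0$ is $O((\log y)^{\kappa_{J+1}})$, so $N_2\lesssim U$.

\medskip
By \eqref{eq:U}, we conclude that $V_r(x)\lesssim x/(\log x)^{\eta_r}$. Since $\epsilon$ is arbitrary, the theorem follows. \qed

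\section{Proof of Theorem \ref{thm:cond}}

The upper bound is Theorem \ref{thm:upper} when $r\le4$, and is trivial when $r\ge5$. For the lower bound, put
\[g\coloneqq(r+1)!,\qquad k\coloneqq\lceil\lambda L/\kappa\rceil,\qquad z\coloneqq\exp((\log x)^{1-2\epsilon}),\qquad X\coloneqq\exp((\log x)^{1-\epsilon}).\]
Let $\mathcal N$ be the set of good integers that are products of $\kappa k$ distinct primes from $(y,z]$. The products of this kind that are not good have reciprocal sum $\ll\log x\sum_{b\in\mathcal B}1/b=o(1)$. So \eqref{eq:harm} and Stirling's formula give
\begin{equation}\label{eq:Nsum}
\sum_{N\in\mathcal N}\frac1N\approx(\log x)^{\lambda-\lambda\log\lambda}=(\log x)^{1-\eta_r}.
\end{equation}

Fix $N\in\mathcal N$. In a factorization $N^r=c_1c_2c_3$, each prime of $N$ has one of $\kappa$ exponent vectors. Let $\mathcal C$ be the set of factorizations in which each vector is used exactly $k$ times. Then
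\[C\coloneqq\#\mathcal C=\frac{(\kappa k)!}{k!^\kappa}\gtrsim(\log x)^3.\]
By symmetry, each coordinate takes the same number $M$ of values, and takes each value $C/M$ times. Two coordinates determine the third, so $C\le M^2$. Consequently at most $3C^{3/2}$ ordered pairs from $\mathcal C$ agree in exactly one coordinate, and none agree in exactly two.

Consider the triples of primes $\mathbf q=(q_1,q_2,q_3)$ with
\[X<q_3\le X^2<q_2\le X^3,\qquad Z/2<q_1\le Z,\qquad Z\coloneqq\frac{x}{g^3Nq_2q_3}=x^{1-o(1)}.\]
Let $R(\mathbf q)$ count the elements of $\mathcal C$ for which the three numbers $p_i=g^rc_iq_i^r+1$ are prime. These primes are distinct, since $P^+(p_i-1)=q_i$. So if $R(\mathbf q)>0$, then $n=g^3Nq_1q_2q_3$ satisfies $n\le x$ and $n^r=\varphi(p_1p_2p_3)$. Note that $n$ determines $N$ and $\mathbf q$.

Each coefficient $a=g^rc_i$ is good, has size $X^{o(1)}$, and is exactly divisible by some prime exceeding $y$. Hence $aT^r+1$ is irreducible, by Eisenstein's criterion for the reciprocal polynomial. Lemma \ref{lem:roots} also gives $\prod_{\ell\le x}(1-\rho_{a,r}(\ell)/\ell)\gtrsim1/\log x$. We apply Hypothesis $\mathbf H_r$ to $q_1$, and then to $q_2$ and $q_3$ on dyadic intervals. This yields
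\[\sum_{\mathbf q}R(\mathbf q)\gtrsim\frac{x}{N\log x}\cdot\frac{C}{(\log x)^3}.\]

A pair from $\mathcal C$ that agrees in exactly $j$ coordinates imposes $6-j$ distinct primality conditions. We apply Lemma \ref{lem:sieve} to $q_1$, $q_2$ and $q_3$ in turn, all three being $X$-rough. Since $C\gtrsim(\log x)^3$, we find that
\[\sum_{\mathbf q}R(\mathbf q)^2\lesssim\frac{x}{N\log x}\Big(\frac{C^2}{(\log x)^6}+\frac{C^{3/2}}{(\log x)^5}+\frac{C}{(\log x)^3}\Big)\lesssim\frac{x}{N\log x}\cdot\frac{C^2}{(\log x)^6}.\]
By Cauchy--Schwarz, $R(\mathbf q)>0$ for $\gtrsim x/(N\log x)$ triples $\mathbf q$. Summing over $N$ with \eqref{eq:Nsum} gives $V_r(x)\gtrsim x/(\log x)^{\eta_r}$, as required. \qed

\section{Proof of Theorem \ref{thm:lower}}

The upper bound follows from Theorem \ref{thm:upper} by partial summation, as $1-\eta_2=0.81135\ldots$. The last assertion of the theorem follows from the lower bound in the same way. For the lower bound we take $r=2$ and use products of four primes, two of them much smaller than the other two.

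Put $k_0\coloneqq\lfloor0.0925L\rfloor$ and $k_1\coloneqq\lfloor0.245L\rfloor$. Define $\beta=0.468685\ldots$ by
\[2+2\beta=0.925\log10+0.735\log3,\]
so that
\begin{equation}\label{eq:beta}
10^{10k_0}3^{3k_1}\asymp(\log x)^{2+2\beta}.
\end{equation}
Define $z_0<X_0<z_1<X_1$ by taking their logarithms to be, respectively,
\[(\log x)^{\beta-2\epsilon},\qquad(\log x)^{\beta-\epsilon},\qquad(\log x)^{1-2\epsilon},\qquad(\log x)^{1-\epsilon}.\]
For $i=0,1$, the variable $D_i$ runs over the $z_i$-rough integers in $(X_i,X_i^2]$. Lemma \ref{lem:sieve} with $t=0$ gives $\sum1/D_i\lesssim1$.

Call the primes in $(y,z_0]$ \textsf{small} and those in $(X_0^2,z_1]$ \textsf{medium}. Their reciprocal sums are $H_0=(\beta+O(\epsilon))L$ and $H_1=(1-\beta+O(\epsilon))L$. Let $\mathcal N(i,j)$ be the set of squarefree products of $ik_0$ small primes and $jk_1$ medium primes, and let $h(i,j)$ be its reciprocal sum. Write $G_i\coloneqq H_i^{k_i}/k_i!$. By \eqref{eq:harm} and Stirling's formula, for bounded $i$ and $j$ we have (with $0^0=1$)
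\begin{equation}\label{eq:hij}
h(i,j)\approx G_0^iG_1^j\,i^{-ik_0}j^{-jk_1}.
\end{equation}
In particular $h(10,3)\approx(\log x)^\xi$, where
\[\xi\coloneqq0.925\Big(1+\log\frac{\beta}{0.925}\Big)+0.735\Big(1+\log\frac{1-\beta}{0.735}\Big)=0.792608\ldots.\]

A \textsf{half} over $W\in\mathcal N(4,1)$ is a tuple $(u,v,a,b,d)$ with
\[uv=W,\quad u\in\mathcal N(2,1),\quad v\in\mathcal N(2,0),\quad a\in\mathcal N(1,1),\quad b,d\in\mathcal N(1,0),\]
and with $Wabd$ squarefree. To a half we attach
\[s\coloneqq abd,\qquad c_1\coloneqq uda^2,\qquad c_0\coloneqq vdb^2.\]
Then $c_0c_1=Ws^2$, and $c_i$ is a cubefree integer of size $X_i^{o(1)}$.

A \textsf{configuration} is an ordered pair of halves over the same $W$ with $\gcd(s,s')=1$, where a dash refers to the second half. We say that it lies over $N\coloneqq Wss'\in\mathcal N(10,3)$. Let $R(N,D_0,D_1)$ count the configurations over $N$ for which
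\[2c_0D_0+1,\qquad2c_0'D_0+1,\qquad2c_1D_1+1,\qquad2c_1'D_1+1\]
are all prime. These four numbers are distinct. Indeed, $b$ divides $c_0$ but not $c_0'$, and $a$ divides $c_1$ but not $c_1'$, while only the last two numbers exceed $X_1$. When they are prime, the totient of their product is $(4ND_0D_1)^2$.

The integer $n=4ND_0D_1$ is at most $x$. It determines $N$, $D_0$ and $D_1$, whose prime factors lie in disjoint ranges. Set
\[S_j\coloneqq\sum_{N,D_0,D_1}\frac{R(N,D_0,D_1)^j}{ND_0D_1}\qquad(j=1,2).\]
By Cauchy--Schwarz, the sum in the theorem is at least $S_1^2/(4S_2)$. Since $\xi>0.7926$, it is enough to show that $S_1\gtrsim h(10,3)$ and $S_2\lesssim h(10,3)$, and then to take $\epsilon$ small.

\medskip
\noindent\textit{Estimation of $S_1$}: Let $M$ be the sum of $1/(Ws)$ over all halves. By \eqref{eq:harm} and \eqref{eq:hij},
\[M\sim h(2,1)h(2,0)h(1,1)h(1,0)^2\approx G_0^7G_1^2\,2^{-4k_0}.\]
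We have $M\gg1$, because $2k_0<H_0$ and $k_1<H_1$.

Consider the halves in which $c_1$ is exceptional for $X_1$. We have $Ws=\rad(c_1)vb$, and each $c_1$ arises from at most $2^{3k_0}\le\log x$ triples $(u,d,a)$. Also $\sum1/(vb)\ll\log^2x$. By Lemma \ref{lem:BV}, these halves contribute $o(1)$ to $M$. The same argument applies to the halves in which $c_0$ is exceptional for $X_0$.

Let $A(W,D_0,D_1)$ be the sum of $1/s$ over the halves over $W$ for which $2c_0D_0+1$ and $2c_1D_1+1$ are prime. For a given half, the sums over $D_0$ and $D_1$ are independent. The nonexceptional halves therefore give
\[\sum_{W,D_0,D_1}\frac{A(W,D_0,D_1)}{WD_0D_1}\gg\frac{M}{(\log x)^{1+\beta}}.\]
Cauchy--Schwarz, \eqref{eq:hij} and \eqref{eq:beta} now yield
\[\sum_{W,D_0,D_1}\frac{A(W,D_0,D_1)^2}{WD_0D_1}\gtrsim\frac{M^2}{h(4,1)(\log x)^{2+2\beta}}\approx\frac{G_0^{10}G_1^3}{(\log x)^{2+2\beta}}\approx h(10,3).\]
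On expanding the square, the left side becomes $S_1$ plus the contribution of the pairs of halves with $\gcd(s,s')>1$. In such a pair, $s$ and $s'$ share a prime $\ell>y$. Ignoring primality, these pairs contribute at most $(\log x)^{O(1)}\sum_{\ell>y}\ell^{-2}=o(1)$. Hence $S_1\gtrsim h(10,3)$.

\medskip
\noindent\textit{Estimation of $S_2$}: Fix $N$. A configuration over $N$ is determined by the quadruple $\mathbf c=(c_0,c_0',c_1,c_1')$, whose product is $N^2$. Each small prime of $N$ has $10$ possible exponent vectors in $\mathbf c$. Each medium prime has $3$, since it can occur only in the last two coordinates. By \eqref{eq:beta}, there are $O((\log x)^{2+2\beta})$ configurations over $N$.

For two configurations $\mathbf c$ and $\tilde{\mathbf c}$ over $N$, put $t_i\coloneqq\#(\{c_i,c_i'\}\cap\{\tilde c_i,\tilde c_i'\})$. Together they impose $4-t_i$ distinct linear primality conditions on $D_i$. By Lemma \ref{lem:sieve}, the corresponding sum of $1/(D_0D_1)$ is
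\begin{equation}\label{eq:pair}
\lesssim(\log x)^{-\beta(4-t_0)-(4-t_1)}.
\end{equation}
We claim that, given $\mathbf c$, $t_0$ and $t_1$, the number of possible $\tilde{\mathbf c}$ is
\begin{equation}\label{eq:overlap}
\ll(\log x)^{\beta(2-t_0)+(2-t_1)}.
\end{equation}

For $t_0=t_1=0$ this was shown above. In general, after $O(1)$ choices we know $t_0+t_1$ coordinates of $\tilde{\mathbf c}$. Three coordinates determine the fourth, so \eqref{eq:overlap} holds when $t_0+t_1\ge3$.

In the remaining cases, note that every coordinate contains exactly $k_0$ small primes squared and exactly $3k_0$ small primes to the first power. If one coordinate is known, the small primes can be placed in at most
\[6^{6k_0}3^{3k_0}\le(\log x)^{1.30}\]
ways. If two coordinates are known, then $2k_0$ small primes are already placed, and each of the others has at most $3$ options. This gives at most $3^{8k_0}\le(\log x)^{0.82}$ ways. The medium primes can be placed in at most $3^{3k_1}\le(\log x)^{0.81}$ ways, and in only one way if $t_1\ge1$. The following table compares the resulting exponents of $\log x$ with those in \eqref{eq:overlap}.
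\[\begin{array}{c|ccccc}
(t_0,t_1)&(1,0)&(0,1)&(2,0)&(1,1)&(0,2)\\ \hline
\text{obtained}&2.11&1.30&1.63&0.82&0.82\\
\text{allowed}&2+\beta&1+2\beta&2&1+\beta&2\beta
\end{array}\]
As $\beta>0.46$, this proves the claim.

By \eqref{eq:pair} and \eqref{eq:overlap}, each $\mathbf c$ contributes $\lesssim N^{-1}(\log x)^{-2-2\beta}$ to $S_2$. Summing over $\mathbf c$ and then over $N$ gives $S_2\lesssim h(10,3)$. \qed

\section{Concluding Remarks}

The lower bounds matching Theorem \ref{thm:upper} remain conditional. For squares, the optimal construction uses three large primes. If $(p_1-1)(p_2-1)(p_3-1)$ is a square, then some $p_i-1$ has an even number of prime factors, so this construction meets the parity problem. Theorem \ref{thm:lower} avoids that problem by introducing primes in pairs, which is what raises $0.1886$ to $0.2074$. There has been recent progress on parity for shifted primes \cite{LWW,OpenAI}. However, the primes needed here satisfy $p\equiv1\pmod{a^2}$ with $a$ far larger than any power of $\log x$, and we do not know how to adapt that work to so sparse a set.

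The logarithmic average in Theorem \ref{thm:lower} is needed for a different reason. Prescribing the size of $n$ couples the two halves of a configuration, and the first moment is then no longer a sum of squares. We therefore do not obtain a lower bound of this strength for $V_2(x)$ at every large $x$.

Finally, for $r\ge5$ Theorem \ref{thm:cond} gives only $V_r(x)=x/(\log x)^{o(1)}$. The count of factorizations suggests that a positive proportion of $r$th powers are totients in this range, but we have not proved this, even conditionally.

\end{document}
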